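\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eg}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\trace}{trace}

\title{The Minimax Rate of High-Dimensional\\ Function-on-Scalar Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk of function-on-scalar regression when $N$ curves are each observed at $M$ random times and $s$ out of $I$ predictors have nonzero coefficient functions, of Sobolev smoothness $\tau$. Put $L=\log(eI/s)$. For Gaussian predictors, every $M\ge1$ and every $N\gtrsim sL$, the risk is of exact order
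\[
\frac{sL}{N}+s\,(NM)^{-\frac{2\tau}{2\tau+1}}+s\Big(\frac{sL}{NM\ell}\Big)^{2\tau},
\]
where $\ell$ is an explicit factor between $1$ and $\log(e+L)$. The third term is new, and it can diverge while the two familiar terms tend to zero. We also show that the function-on-scalar LASSO of Barber, Reimherr and Schill attains this bound with $\ell$ replaced by $1$, for subgaussian predictors and errors with four moments. Along the way we find the sample size at which its restricted eigenvalue condition begins to hold.
\end{abstract}

\section{Introduction}
In a longitudinal genetic study, a trait is recorded at a few irregular visits per subject and is then related to a very large number of markers. A natural model for such data is
\begin{equation}\label{e:model}
Y_{nm}=\sum_{i=1}^I X_{ni}\beta^\star_i(t_{nm})+\eg_{nm},\qquad 1\le n\le N,\quad 1\le m\le M,
\end{equation}
where at most $s$ of the smooth functions $\beta_i^\star$ are nonzero and the errors of a subject are dependent. \citet{brs}, henceforth BRS, proposed to expand each coefficient in about $J$ basis functions and apply a group penalty. They called the method FS-LASSO. For coefficients with $\tau$ derivatives, their main theorem for sparsely observed curves gives a squared $L^2$ error of order
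\begin{equation}\label{e:old}
s\,(J+\log I)/N+s^2J^{-2\tau},
\end{equation}
provided that a restricted eigenvalue condition holds. They verify that condition for random predictors when $N\gtrsim s\log(IJ)(J+\log I)$, with constants that depend on the sampled basis.

What is the best possible error in \eqref{e:model}? Write $L=\log(eI/s)$. Results for related models suggest the sum of a selection cost and a smoothing cost,
\begin{equation}\label{e:folk}
sL/N+s\,(NM)^{-2\tau/(2\tau+1)}.
\end{equation}
We show that this answer is incomplete. A time window of length $h$ contains about $NMh$ observations. If $h$ is well below $h_0=sL/(NM)$, these are too few to identify a sparse signal that lives only in the window, and observations at other times say nothing about it. Such a signal can have squared norm of order $sh^{2\tau}$ and still satisfy the smoothness constraint.

The paper makes three contributions. First, we find the minimax risk up to constants, throughout the range where consistent estimation is possible (Theorem~\ref{t:minimax}). It is \eqref{e:folk} plus $s(h_0/\ell)^{2\tau}$, where $\ell$ is an explicit factor that is at most doubly logarithmic in $I$. Second, we replace \eqref{e:old} by $sL/N+sJ/(NM)+sJ^{-2\tau}$ and drop the assumption of Gaussian errors (Theorem~\ref{t:lasso}). It follows that FS-LASSO is minimax optimal whenever $sh_0^{2\tau}$ is dominated by \eqref{e:folk}, and that it never loses more than a factor $\ell^{2\tau}$. Third, we show that the restricted eigenvalue condition for a local basis holds once $\min(N,NM/J)\gtrsim sL+\log J$, and cannot hold unless $\min(N,NM/J)\gtrsim sL$ (Theorem~\ref{t:RE}).

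\paragraph{Related literature}
With a fixed number of predictors, the rate $N^{-1}+(NM)^{-2\tau/(2\tau+1)}$ is due to \citet{caiyuan} for a mean function and to \citet{rsk} for function-on-scalar regression. \citet{yanyao} study the transition from sparse to dense sampling when the predictor is a curve. For many scalar predictors and fully observed responses, BRS was followed by the adaptive method of \citet{fanreimherr}.

Two papers on varying coefficient models are closest to ours. \citet{kp} treat $M=1$ with subgaussian errors. Their upper bound is of order $s(\log(I)/N)^{2\tau/(2\tau+1)}$, their lower bound is of order $sN^{-2\tau/(2\tau+1)}$, and their sample size condition forces $s\log I\lesssim\sqrt N$. \citet{lawritov} allow repeated measurements and random effects, and apply a LASSO at each frequency. Their bounds carry extra factors of $\log I$ and of a uniform bound on $(X_n^\top\beta^\star(t))^2$, which is at least of order $s$ over the class studied here. For sparse additive models, rates of the form \eqref{e:folk} with $M=1$ are obtained by \citet{rwy} and \citet{tanzhang}, under boundedness or growth conditions when the design is random. We know of no earlier result that contains the third term or gives the exact rate in \eqref{e:model} for general $(N,M,I,s)$.

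Our proofs borrow several ideas. The treatment of the noise through its $s$ largest coordinates is in the spirit of \citet{blt}. The restricted eigenvalue argument uses the lower tail bound and the transfer principle of \citet{oliveira}, the latter also used by BRS. The optimal estimator is analyzed by a variant of the small-ball method of \citet{mendelson}, and its control of local residuals recalls \citet{davieskovac}. Bounding the information per measurement by a logarithm of the signal-to-noise ratio is standard in sparse recovery \citep{asz}.

\paragraph{Outline}
Section~\ref{s:sparse} gives the results for FS-LASSO and Section~\ref{s:minimax} gives the minimax rate. Section~\ref{s:comp} comments on computation and Section~\ref{s:conc} lists what is left open. Proofs are in the appendices.

\section{The Sparse Setting}\label{s:sparse}
Fix an integer $\tau\ge1$ and numbers $R,\sigma>0$ and $\kappa\ge1$. The letters $c$ and $C$, with or without subscripts, denote positive constants that depend only on these four quantities. The integers $N$, $M$ and $1\le s\le I$ are arbitrary. (BRS write $I_0$ for $s$.)

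We use $|\cdot|$ for the Euclidean norm and $\norm\cdot$ for the $L^2[0,1]$ norm. For $f=(f_1,\dots,f_I)$ we put $\norm f^2=\sum_i\norm{f_i}^2$ and $\norm f_1=\sum_i\norm{f_i}$, and we call $f$ \emph{$s$-sparse} if at most $s$ of the $f_i$ are nonzero. The parameter space is
\[
\Theta=\big\{\beta:\ \beta\text{ is $s$-sparse and }\norm{\beta_i}_{W^{\tau,2}[0,1]}\le R\text{ for all }i\big\}.
\]

\begin{assumption}\label{a:model}
Model \eqref{e:model} holds with $\beta^\star\in\Theta$. The triples $(X_n,t_n,\eg_n)\in\R^I\times[0,1]^M\times\R^M$ are iid, and $X_n$ is independent of $(t_n,\eg_n)$. Moreover:
\begin{enumerate}
\item[(a)] $\E(v^\top X_n)^2\ge|v|^2/\kappa$ and $\E\exp(v^\top X_n)\le\exp(\kappa|v|^2/2)$ for all $v\in\R^I$;
\item[(b)] $t_{n1},\dots,t_{nM}$ are iid, with a density between $1/\kappa$ and $\kappa$;
\item[(c)] $\E[\eg_{nm}^4\mid t_n]\le\sigma^4$ for all $m$.
\end{enumerate}
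\end{assumption}
The errors of one subject may be dependent in any way. Centered genotype counts with a well conditioned covariance and a bounded subgaussian norm satisfy (a).

Divide $[0,1]$ into $J$ intervals of equal length, called \emph{cells}. Let $V_J$ be the space of functions that are polynomials of degree less than $\tau$ on each cell. Let $\Pi_J$ be the $L^2$ projection onto $V_J$, applied coordinatewise. For $N\times M$ arrays put $\langle u,v\rangle_N=(NM)^{-1}\sum_{n,m}u_{nm}v_{nm}$, with norm $\norm\cdot_N$. Inside these symbols, a function $f$ stands for the array $X_n^\top f(t_{nm})$. The FS-LASSO estimate is
\begin{equation}\label{e:lasso}
\widehat\beta\in\argmin_{b\in V_J^I}\ \norm{Y-b}_N^2+2\lambda\norm b_1 .
\end{equation}
In an orthonormal basis of $V_J$ this is the estimator of BRS, with $\lambda$ rescaled by $NM$. Throughout,
\[
L=\log(eI/s),\qquad h_0=\frac{sL}{NM},\qquad k=\min(N,NM/J).
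\]
Up to constants, $k$ is the typical number of subjects observed in a cell.

\subsection{Bounding the error}
\begin{theorem}\label{t:lasso}
There is a constant $C_0$ with the following property. Suppose that Assumption~\ref{a:model} holds, $J\le\sqrt N$ and $k\ge C_0sL$. Let $\delta\in(0,1)$ and
\[
\lambda^2\ge\frac{C_0}{\delta}\Big(\frac LN+\frac{J}{NM}+J^{-2\tau}\Big).
\]
Then with probability at least $1-\delta-e^{-c\sqrt N}$, every solution of \eqref{e:lasso} satisfies
\[
\norm{\widehat\beta-\beta^\star}^2\le Cs\lambda^2\qquad\text{and}\qquad\norm{\widehat\beta-\beta^\star}_1\le Cs\lambda .
\]
\end{theorem}

\begin{remark}
Each term of \eqref{e:old} has been reduced. The squared bias is smaller by a factor $s$, the variance of the expansion is smaller by a factor $M$, and $\log I$ has become $\log(eI/s)$.
\end{remark}

To choose $J$, define
\begin{equation}\label{e:J}
J_0=\big\lfloor\min\{N^{1/(2\tau)},(NM)^{1/(2\tau+1)}\}\big\rfloor,\qquad J_1=\min\{J_0,\lfloor1/(C_0h_0)\rfloor\}.
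\end{equation}
If $N\ge C_0sL$, then $J=J_1$ is a positive integer that meets the conditions of Theorem~\ref{t:lasso}. Substitution gives the following.

\begin{corollary}\label{c:lasso}
Suppose that Assumption~\ref{a:model} holds and $N\ge C_0sL$. With $J=J_1$ and the smallest permitted $\lambda$, with probability at least $1-\delta-e^{-c\sqrt N}$,
\[
\norm{\widehat\beta-\beta^\star}^2\le\frac{Cs}{\delta}\Big\{\frac LN+(NM)^{-\frac{2\tau}{2\tau+1}}+h_0^{2\tau}\Big\}.
\]
\end{corollary}

\subsection{Restricted eigenvalue condition}
The resolution in \eqref{e:J} is capped at about $1/h_0$. The next result shows that a restricted eigenvalue analysis cannot go beyond this cap.

\begin{definition}
The design satisfies $\mathsf{RE}(\alpha)$ if $\norm f_N^2\ge\alpha\norm f^2$ for every $f\in V_J^I$ such that $\norm{f_{S^c}}_1\le3\norm{f_S}_1$ for some $S$ with $|S|\le s$.
\end{definition}
This is the grouped condition of \citet{lounici}. In the notation of BRS it is $\mathsf{RE}_{\mathsf{group}}(s,\alpha M)$.

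\begin{theorem}\label{t:RE}
(i) Under Assumption~\ref{a:model}, there is a constant $C_1$ such that if $k\ge C_1(sL+\log J)$, then with probability at least $1-e^{-ck}$,
\begin{equation}\label{e:RE}
\norm f_N^2\ge\frac{\norm f^2}{8\kappa^2}\qquad\text{for all $f\in V_J^I$ with $\norm f_1\le7\sqrt s\,\norm f$}.
\end{equation}
In particular $\mathsf{RE}(1/(8\kappa^2))$ holds.

(ii) If $s\ge2$ and some design, random or not, satisfies $\mathsf{RE}(\alpha)$ with $\alpha>0$, then $k\ge csL$.
\end{theorem}

\begin{remark}
The constants in Theorem 2 of BRS depend on two parameters $\gamma_0\le\gamma_1$ of the sampled basis. For $V_J$ one always has $\gamma_0\le M/\sqrt J$ (test with the indicator of the least populated cell) and $\gamma_1\ge\sqrt M$ (test with a constant). Their ratio thus degenerates when $J\gg M$, which is the usual case for sparsely observed curves. Theorem~\ref{t:RE} has no such dependence.
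\end{remark}

\section{The Minimax Rate}\label{s:minimax}
Define
\begin{equation}\label{e:psi}
\begin{gathered}
\omega=s\,h_0^{2\tau-1},\qquad a=\min(L,\omega),\qquad \ell=\log(e+a),\\
\psi=s\Big\{\frac LN+(NM)^{-\frac{2\tau}{2\tau+1}}+\Big(\frac{h_0}{\ell}\Big)^{2\tau}\Big\}.
\end{gathered}
\end{equation}
The factor $\ell$ measures how much one observation can reveal about a signal confined to a window of length $h_0$. It has two limits. The signal-to-noise ratio in the window is at most of order $\omega$. In addition, the coefficient functions may oscillate within the window, which acts as noise and caps the effective ratio at a power of $L$.

To gain the factor $\ell$ we need the predictors to be continuously distributed.

\begin{assumption}\label{a:small}
$\Prob(|v^\top X_n|\le z|v|)\le\kappa z$ for all $v\ne0$ and $z>0$.
\end{assumption}

We also need an estimator that fits the data in every cell. Let
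\[
z(b)=\max_{Q}\ \frac{J}{NM}\sum_{n,m:\ t_{nm}\in Q}\big(Y_{nm}-X_n^\top b(t_{nm})\big)^2,
\]
where $Q$ ranges over the cells, and put
\begin{equation}\label{e:opt}
\widetilde\beta\in\argmin_{b\in\Theta}\ \norm{Y-\Pi_Jb}_N^2+\gamma\,z(b),\qquad\widehat\beta_{\rm loc}=\Pi_J\widetilde\beta .
\end{equation}
A minimizer exists because $\Theta$ is compact in the uniform norm. With constants $a_0$ and $C_3$ fixed in the proof, the tuning is
\begin{equation}\label{e:tune}
(J,\gamma)=\begin{cases}\big(\min\{J_0,\lfloor\ell/(C_3h_0)\rfloor\},\ a^{1/4}h_0\big)&\text{if $a>a_0$ and $h_0>1/J_0$},\\ (J_1,\ 0)&\text{otherwise}.\end{cases}
\end{equation}

Finally, by the \emph{Gaussian model} we mean the following special case of Assumptions~\ref{a:model} and~\ref{a:small}. The predictors are $N(0,\Sigma)$, where the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$. The errors are $\eg_{nm}=\zeta_n+\xi_{nm}$, where all the $\zeta_n$ and $\xi_{nm}$ are iid $N(0,\sigma^2/4)$ and independent of the times. The following is our main result.

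\begin{theorem}\label{t:minimax}
Let $N\ge C_0sL$, with $C_0$ sufficiently large.

(i) Under Assumptions~\ref{a:model} and~\ref{a:small}, $\ \sup_{\beta^\star\in\Theta}\E\norm{\widehat\beta_{\rm loc}-\beta^\star}^2\le C\psi$.

(ii) In the Gaussian model, every estimator $\widehat\beta$ satisfies $\ \sup_{\beta^\star\in\Theta}\Prob\big(\norm{\widehat\beta-\beta^\star}^2\ge c\psi\big)\ge1/8$.

\noindent Hence the minimax risk in the Gaussian model lies between $c\psi/8$ and $C\psi$.
\end{theorem}

\begin{remark}
The minimax risk does not increase with $N$, and $\psi\ge c$ when $N=\lceil C_0sL\rceil$. So the risk is bounded away from zero for all smaller $N$. Uniformly consistent estimation in the Gaussian model is therefore possible if and only if $\psi\to0$.
\end{remark}

\begin{remark}
By Corollary~\ref{c:lasso}, the error of FS-LASSO is always $O_P(\ell^{2\tau}\psi)$. It is $O_P(\psi)$ if $sL\lesssim(NM)^{2\tau/(2\tau+1)}$, or if $\omega\lesssim M$, or if $I/s$ is bounded.
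\end{remark}

\begin{remark}
Curves may be called densely observed when $\psi\asymp sL/N$. By \eqref{e:psi}, this happens exactly when
\[
M\gtrsim L^{-1}(N/L)^{1/(2\tau)}\qquad\text{and}\qquad M\ell\gtrsim s\,(L/N)^{1-1/(2\tau)}.
\]
For fixed $s$ and $I$ this is the known threshold $M\gtrsim N^{1/(2\tau)}$. The second condition has no counterpart in fixed dimension.
\end{remark}

\noindent{\bf Example:} Let $\tau=1$ and let $M$ be bounded. If $s\asymp N^{0.4}$ and $L\asymp N^{0.35}$, then \eqref{e:folk} is of order $N^{-0.25}$, but the minimax risk is of order $N^{-0.1}/\log^2N$. If $s\asymp N^{0.5}$ and $L\asymp N^{0.3}$, then \eqref{e:folk} is of order $N^{-1/6}$, but the minimax risk is of order $N^{0.1}/\log^2N$. In the second case no estimator is uniformly consistent, although $s\log I=o(N)$ and the two familiar terms vanish.

\section{Computational Details}\label{s:comp}
Problem \eqref{e:lasso} is a group LASSO with $I$ groups of size $\tau J$, so the algorithms and screening rule described by BRS apply. Problem \eqref{e:opt} is convex once the support is fixed, but it requires a search over supports. Its role is to identify the minimax rate. The tuning of both estimators uses $s$ and $\tau$.

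\section{Conclusion}\label{s:conc}
The minimax risk of high-dimensional function-on-scalar regression has three parts: the cost of selecting predictors, the cost of smoothing, and the cost of signals that hide in short time windows. FS-LASSO is optimal for the first two and nearly optimal for the third.

Our results assume random predictors, a common $M$ and an integer $\tau$. We have not treated adaptation to $s$ and $\tau$. We also do not know whether the factor $\ell^{2\tau}$ can be gained in polynomial time, or for discrete predictors, which Theorem~\ref{t:lasso} covers but Theorem~\ref{t:minimax} does not.

\appendix
\section{Proofs for Section~\ref{s:sparse}}
For a cell $Q$, let $\norm f_Q^2=\int_Q|f|^2$, and let $\norm f_{N,Q}^2$ be the part of $\norm f_N^2$ that comes from times in $Q$. Let $\nu_{nQ}$ be the number of times of subject $n$ that lie in $Q$. Let $e(t)\in\R^{\tau J}$ be the orthonormal basis of $V_J$ formed by the Legendre polynomials on the cells. Then $|e(t)|^2\le\tau^2J$, and $e(t)^\top e(t')=0$ when $t$ and $t'$ lie in different cells. In particular,
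\begin{equation}\label{e:inverse}
\sup_{t\in Q}|f(t)|^2\le\tau^2J\norm f_Q^2\qquad\text{for } f\in V_J^I.
\end{equation}
Assumption~\ref{a:model}(a) implies $\E X_n=0$, $\E(v^\top X_n)^2\le\kappa|v|^2$ and $\E(v^\top X_n)^4\le C|v|^4$. Put $r=\beta^\star-\Pi_J\beta^\star$. Taylor's formula on each cell gives
\begin{equation}\label{e:bias}
\norm r^2\le sR^2J^{-2\tau},\qquad\E\norm r_N^2\le\kappa^2sR^2J^{-2\tau}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:lasso}}
We use Theorem~\ref{t:RE} and the following lemma, both proved below.

\begin{lemma}\label{l:noise}
Under Assumption~\ref{a:model}, if $J\le\sqrt N$, there is a random variable $\mu\ge0$ such that $\E\mu^2\le C\{L/N+J/(NM)\}$ and
\[
\langle\eg,f\rangle_N\le\mu\big(\sqrt s\,\norm f+\norm f_1\big)\qquad\text{for all }f\in V_J^I.
\]
\end{lemma}

We have $k\ge\sqrt N\ge J$ and $N\ge C_0$. So for large $C_0$, Theorem~\ref{t:RE} applies, and \eqref{e:RE} holds with probability at least $1-e^{-c\sqrt N}$. By Lemma~\ref{l:noise}, \eqref{e:bias} and Markov's inequality, with probability at least $1-\delta$ we have $\mu\le\lambda/2$ and $\norm r_N^2\le s\lambda^2$. Assume that all these events occur.

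Let $f=\widehat\beta-\Pi_J\beta^\star$. Compare the objective \eqref{e:lasso} at $\widehat\beta$ and at the $s$-sparse function $\Pi_J\beta^\star$. This gives
\[
\norm f_N^2\le2\langle\eg+r,f\rangle_N+2\lambda\big(2\sqrt s\,\norm f-\norm f_1\big).
\]
Since $2\langle r,f\rangle_N\le2\norm r_N^2+\frac12\norm f_N^2$, we obtain
\[
\tfrac12\norm f_N^2+\lambda\norm f_1\le2s\lambda^2+5\lambda\sqrt s\,\norm f.
\]
If $\norm f\le\sqrt s\lambda$, then $\norm f_1\le7s\lambda$. Otherwise the right side is at most $7\lambda\sqrt s\,\norm f$. Then $f$ lies in the cone of \eqref{e:RE}, so $\norm f\le C\sqrt s\lambda$ and $\norm f_1\le Cs\lambda$. To finish, add $\norm r\le C\sqrt s\lambda$ and $\norm r_1\le\sqrt s\,\norm r$. \qed

\subsubsection{Proof of Lemma~\ref{l:noise}}
Put $W_n=M^{-1}\sum_m\eg_{nm}e(t_{nm})$ and $G_i=N^{-1}\sum_nX_{ni}W_n$. Then $\langle\eg,f\rangle_N\le\sum_i|G_i|\,\norm{f_i}$. Let $\mu^2$ be the average of the $s$ largest values of $|G_i|^2$. Those $s$ indices contribute at most $\mu\sqrt s\,\norm f$. Every other index has $|G_i|\le\mu$. This proves the inequality.

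Condition on $W=(W_n)$ and put $\Gamma=\kappa N^{-2}\sum_nW_nW_n^\top$, which we may assume is nonzero. Then $\E[e^{v^\top G_i}\mid W]\le e^{v^\top\Gamma v/2}$. Take $\vartheta=1/(4\norm\Gamma_{\sf op})$ and $v=\sqrt{2\vartheta}\,g$, and average over a standard Gaussian vector $g$:
\[
\E[e^{\vartheta|G_i|^2}\mid W]\le\det(\mathrm{Id}-2\vartheta\Gamma)^{-1/2}\le e^{2\vartheta\trace\Gamma}.
\]
By convexity, $e^{\vartheta\mu^2}\le s^{-1}\sum_{i\le I}e^{\vartheta|G_i|^2}$. Jensen's inequality then gives
\[
\E[\mu^2\mid W]\le2\trace\Gamma+4\norm\Gamma_{\sf op}\log(I/s).
\]
Two different times of one subject share a cell with probability at most $\kappa/J$. Hence $\E|W_n|^2\le\sigma^2\tau^2J(1/M+\kappa/J)$, and $\E\trace\Gamma\le C\{J/(NM)+1/N\}$. By convexity again, $\E(v^\top W_n)^2\le\kappa\sigma^2|v|^2$ and $\E|W_n|^4\le\sigma^4\tau^4J^2$. Bounding $\Gamma-\E\Gamma$ in the Frobenius norm,
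\[
\E\norm\Gamma_{\sf op}\le\frac\kappa N\Big(\kappa\sigma^2+\sqrt{\E|W_n|^4/N}\Big)\le\frac CN,
\]
because $J\le\sqrt N$. \qed

\subsection{Proof of Theorem~\ref{t:RE}}
We need the following result.

\begin{lemma}[{\citealp[Theorem 3.1]{oliveira}}]\label{l:oliveira}
Let $q_1,\dots,q_N$ be iid positive semidefinite quadratic forms on $\R^p$ with finite second moments. Suppose that $\E q_1(v)^2\le A(\E q_1(v))^2$ for all $v$, where $A>1$. There is an absolute constant $C$ such that for $\delta\in(0,1)$, with probability at least $1-\delta$, for all $v$,
\[
\frac1N\sum_nq_n(v)\ge\Big(1-C\sqrt{A\,(p+2\log(2/\delta))/N}\Big)\E q_1(v).
\]
\end{lemma}

In each cell we discard the subjects that appear there too often. Put $m_0=1+2\kappa M/J$ and
\[
q_{nQ}(f)=\frac{\one\{\nu_{nQ}\le m_0\}}M\sum_{m:\ t_{nm}\in Q}(X_n^\top f(t_{nm}))^2,\qquad q(f)=\frac1N\sum_{n,Q}q_{nQ}(f)\le\norm f_N^2.
\]

\paragraph{Step 1: one coordinate.}
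Choose $c_2$ with $\E e^{c_2X_{ni}^2}\le2$. For a fixed cell, let $y_n=\one\{\nu_{nQ}\le m_0\}\nu_{nQ}/m_0\in[0,1]$. Then $N\E y_n\le\kappa k$. By convexity and independence, $\E e^{c_2X_{ni}^2y_n}\le1+\E y_n$. So with probability at least $1-IJe^{-k}$ we have $c_2\sum_nX_{ni}^2y_n\le(\kappa+1)k$ for all $i$ and $Q$. Now use \eqref{e:inverse} and $Jm_0k/(NM)\le1+2\kappa$. On this event, for some $C_2\ge1$,
\begin{equation}\label{e:column}
q(f)\le C_2\norm f^2\qquad\text{for all $1$-sparse }f\in V_J^I.
\end{equation}

\paragraph{Step 2: sparse functions.}
Let $d=\lceil392\kappa^2C_2s\rceil$. Given that $t_{nm}\in Q$, Markov's inequality shows that $\nu_{nQ}\le m_0$ with probability at least $1/2$. Therefore $\E q_{nQ}(f)\ge\norm f_Q^2/(2\kappa^2)$. Expanding the square and using \eqref{e:inverse},
\[
\E q_{nQ}(f)^2\le C\Big(\norm f_Q^4+\frac1M\int_Q|f|^4\Big)\le C\Big(1+\frac JM\Big)\norm f_Q^4\le\frac{CN}k\norm f_Q^4.
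\]
Fix $Q$ and a support of size $\min(d,I)$. Apply Lemma~\ref{l:oliveira} with $p\le\tau d$, $A=CN/k$ and $\delta=2e^{-ck}$ for a small $c$. There are at most $Je^{dL}$ choices of cell and support. Hence, for large $C_1$, with probability at least $1-2Je^{dL-ck}$,
\begin{equation}\label{e:sparseeig}
q(f)\ge\norm f^2/(4\kappa^2)\qquad\text{for all $d$-sparse }f\in V_J^I.
\end{equation}
Since $\log I\le sL$, the failure probabilities in Steps 1 and 2 add up to at most $e^{-c'k}$.

\paragraph{Step 3: transfer to the cone.}
We use the argument behind Oliveira's transfer principle. Let $f\ne0$, let $f^{[i]}$ keep only the $i$th coordinate of $f$, and put $p_i=\norm{f_i}/\norm f_1$. Draw $i_1,\dots,i_d$ independently from $(p_i)$. Then $\bar f=d^{-1}\sum_jf^{[i_j]}/p_{i_j}$ is $d$-sparse and has mean $f$. Averaging over this draw only, \eqref{e:sparseeig} and \eqref{e:column} give
\[
\frac{\norm f^2}{4\kappa^2}\le\frac{\E\norm{\bar f}^2}{4\kappa^2}\le\E q(\bar f)\le q(f)+\frac1d\sum_{i:\,p_i>0}\frac{q(f^{[i]})}{p_i}\le q(f)+\frac{C_2\norm f_1^2}d.
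\]
If $\norm f_1\le7\sqrt s\,\norm f$, the last term is at most $\norm f^2/(8\kappa^2)$. This proves \eqref{e:RE}. The functions in the definition of $\mathsf{RE}$ have $\norm f_1\le4\sqrt s\,\norm f$, so (i) follows.

\paragraph{Step 4: the converse.}
Let $Q$ be a cell with the fewest observations. The number $k_Q$ of subjects observed in $Q$ is at most $k$. If $v\ne0$ is orthogonal to all their predictor vectors, then $f=v\one_Q$ has $\norm f_N=0$. By $\mathsf{RE}(\alpha)$, this forces $\sum_{i\notin S}|v_i|>3\sum_{i\in S}|v_i|$ whenever $|S|\le s$. So the $k_Q\times I$ matrix of these predictors has the null space property of order $s$. It follows that $k_Q\ge s$ and that $\ell_1$ minimization recovers every $s$-sparse vector. A matrix with $I$ columns for which it recovers every $2j$-sparse vector has at least $j\log(I/(4j))/\log9$ rows \citep[Theorem 10.11]{fr}. Taking $j=\lfloor s/2\rfloor$ and combining the two bounds gives $k\ge csL$. \qed

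\section{Proofs for Section~\ref{s:minimax}}
\subsection{Proof of Theorem~\ref{t:minimax}(i)}
At the resolution \eqref{e:tune} the restricted eigenvalue condition may fail. In its place we show that a sparse function can be poorly sampled on only a few cells, and that even on those cells the loss is limited.

Let $f$ have coordinates in $W^{\tau,2}$ on each cell. With a constant $c_4$ fixed below, call a cell $Q$ \emph{$u$-deficient} for $f$ if
\[
J^{-2\tau}\norm{f^{(\tau)}}_Q^2\le\norm f_Q^2\qquad\text{and}\qquad\norm f_{N,Q}^2<c_4u^2\norm f_Q^2 .
\]

\begin{lemma}\label{l:deficient}
Under Assumptions~\ref{a:model} and~\ref{a:small}, there are constants $c_4$, $c_*\le1/e$ and $C_*\ge1$ with the following property. Suppose that $k=NM/J\ge C_*\log(2J)$, and that an integer $B\ge1$ and a number $u$ satisfy
\[
Bk\le N,\qquad(s/k)^{1/4}\le u\le c_*,\qquad Bk\log(1/u)\ge C_*sL.
\]
Then with probability at least $1-2e^{-ck}$, every $2s$-sparse $f$ has fewer than $B$ cells that are $u$-deficient.
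\end{lemma}

The lemma is proved in the next subsection. Set $C_3=16C_*$, and take $a_0$ and $C_0$ large. Write
\[
\Delta=\widetilde\beta-\beta^\star,\qquad f=\Pi_J\Delta,\qquad\widetilde z=z(\widetilde\beta),\qquad z^\star=z(\beta^\star).
\]
Both $\Delta$ and $f$ are $2s$-sparse. In both cases of \eqref{e:tune} we have $J\le J_0\le\sqrt N$, and hence $k\ge\sqrt N\ge J$.

\paragraph{Step 1: comparing norms.}
We claim that with probability at least $1-4e^{-c\sqrt N}$,
\begin{equation}\label{e:compare}
\norm f^2\le C\big\{\norm f_N^2+sJ^{-2\tau}+\gamma\widetilde z+\gamma z^\star\big\}.
\end{equation}
In the second case of \eqref{e:tune} this follows from \eqref{e:RE}, since $\norm f_1\le\sqrt{2s}\,\norm f$.

Consider the first case. For large $a_0$ we have $\ell\ge2C_3$, so $1/h_0\le J\le\ell/(C_3h_0)$. Therefore $k=NM/J$ and
\[
C_3sL/\ell\le k\le sL,\qquad s/k\le\ell/L\le\ell/a\le a^{-1/2}.
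\]
We may also assume that $a^{-1/8}\le c_*$, that $\ell\le2\log a$, and that $k\ge C_*\log(2J)$.

Apply Lemma~\ref{l:deficient} first with $B=1$ and $u=a^{-1/8}$. This is allowed because $k\log(1/u)\ge k\ell/16\ge C_*sL$. No cell is then $u$-deficient for $\Delta$. So for every cell,
\begin{equation}\label{e:cell}
\norm f_Q^2\le\norm\Delta_Q^2\le J^{-2\tau}\norm{\Delta^{(\tau)}}_Q^2+Ca^{1/4}\norm\Delta_{N,Q}^2\le J^{-2\tau}\norm{\Delta^{(\tau)}}_Q^2+\frac{Ca^{1/4}}J(\widetilde z+z^\star).
\end{equation}
The last step holds because $X_n^\top\Delta(t_{nm})$ is the difference of the residuals of $\beta^\star$ and $\widetilde\beta$.

Apply the lemma again with $B=\lceil C_*sL/k\rceil$ and $u=c_*$. This is allowed because $C_*sL\le Bk\le2C_*sL\le N$. Since $f^{(\tau)}=0$ on each cell, we get $\norm f_Q^2\le C\norm f_{N,Q}^2$ on all but fewer than $B$ cells. On the exceptional cells, sum \eqref{e:cell}, using $\norm{\Delta^{(\tau)}}^2\le4sR^2$ and $B/J=Bk/(NM)\le2C_*h_0$. This proves \eqref{e:compare}.

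\paragraph{Step 2: the basic inequality.}
Comparing the objective \eqref{e:opt} at $\widetilde\beta$ and at $\beta^\star$ gives $\norm f_N^2+\gamma\widetilde z\le2\langle\eg+r,f\rangle_N+\gamma z^\star$. By Lemma~\ref{l:noise},
\[
\tfrac12\norm f_N^2+\gamma\widetilde z\le6\mu\sqrt s\,\norm f+2\norm r_N^2+\gamma z^\star.
\]
Insert this in \eqref{e:compare} and solve for $\norm f$. We obtain
\begin{equation}\label{e:final}
\norm f^2\le C\big\{s\mu^2+\norm r_N^2+sJ^{-2\tau}+\gamma z^\star\big\}.
\end{equation}

\paragraph{Step 3: taking expectations.}
Since $J\le J_0$, Lemma~\ref{l:noise} gives $s\E\mu^2\le C\psi$. In both cases of \eqref{e:tune} we have $J^{-1}\le C\max(J_0^{-1},h_0/\ell)$, so $sJ^{-2\tau}\le C\psi$. By \eqref{e:bias}, $\norm r^2$ and $\E\norm r_N^2$ are also at most $C\psi$.

It remains to bound $\gamma\E z^\star$ in the first case. Because $\omega\ge a$,
\[
\gamma=a^{1/4}sh_0^{2\tau}/\omega\le a^{-3/4}sh_0^{2\tau}\le Cs(h_0/\ell)^{2\tau}\le C\psi.
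\]
Let $S_Q$ be the sum of $\eg_{nm}^2$ over the times in $Q$, so that $z^\star=\max_QS_Q/k$. We have $\E S_Q\le\kappa\sigma^2k$. Since $M/J=k/N\le1$, we also have $\operatorname{Var}S_Q\le N\sigma^4\E\nu_{nQ}^2\le Ck$. Therefore $\E z^\star\le C(1+\sqrt{J/k})\le C$.

Finally, $\widehat\beta_{\rm loc}-\beta^\star=f-r$, and $\norm f^2\le4sR^2$ always holds. The event on which \eqref{e:compare} fails thus contributes at most $Cse^{-c\sqrt N}\le Cs/N$ to the risk. Together with \eqref{e:final}, this proves (i). \qed

\subsubsection{Proof of Lemma~\ref{l:deficient}}
\paragraph{Step 1: normalization.}
Suppose that $Q$ is $u$-deficient for $f$. Deficiency and sparsity are unchanged if $f$ is multiplied by a positive constant on $Q$, so we may assume $\norm f_Q^2=1/J$. Let $F$ be the restriction of $f$ to $Q$, with its argument rescaled to $[0,1]$. Then $\norm F=1$ and $\norm{F^{(\tau)}}\le1$. The Sobolev interpolation inequality, applied to each coordinate, gives $\norm{F'}\le C_\tau$ for a constant depending only on $\tau$.

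Divide each cell into $p=\lceil4C_\tau^2\rceil$ equal \emph{pieces}. We have $|F|\ge1$ at some point, and $|F(y)-F(y')|\le C_\tau|y-y'|^{1/2}$. So $|f|\ge1/2$ on at least one whole piece of $Q$.

\paragraph{Step 2: the times.}
Let $U$ be a union of $B$ pieces from $B$ different cells. There are at most $(pJ)^B$ such sets. Since $Bk\le N$, a given subject has a time in $U$ with probability at least
\[
1-\exp\{-Bk/(\kappa pN)\}\ge Bk/(2\kappa pN).
\]
By Chernoff's bound, at least $K=\lceil Bk/(4\kappa p)\rceil$ subjects do so, except with probability $\exp\{-Bk/(16\kappa p)\}$. For large $C_*$ this holds for all $U$ at once with probability at least $1-e^{-ck}$.

Condition on times for which it holds. For each $U$, choose $K$ distinct subjects and one time in $U$ for each. Relabel these as $(X_j,t_j)$, $j\le K$. The $X_j$ are independent.

\paragraph{Step 3: a uniform small-ball bound.}
Fix $U$ and a set $T$ of $\min(2s,I)$ coordinates. Let $\mathcal F$ be the set of $f$ with coordinates outside $T$ equal to zero, with $|f|\ge1/2$ on $U$, and with $\norm F\le1$ and $\norm{F'}\le C_\tau$ on each of the $B$ cells. Put
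\[
\Phi(x)=\min\{1,(2-|x|/u)_+\},\qquad Z=\sup_{f\in\mathcal F}\sum_{j=1}^K\Phi(X_j^\top f(t_j)).
\]
By Assumption~\ref{a:small}, each summand has mean at most $4\kappa u$. The function $\Phi$ is $1/u$-Lipschitz. Symmetrization and contraction \citep[Chapter 11]{blm} give, with independent random signs $\varsigma_j$,
\[
\E Z\le4\kappa uK+\frac2u\,\E\sup_{f\in\mathcal F}\sum_j\varsigma_jX_j^\top f(t_j).
\]
Point evaluation on $W^{1,2}[0,1]$ is represented by elements $\phi_y$ of uniformly bounded norm. Suppose that a cell contains $K_Q$ of the chosen times, at rescaled positions $y_j$. By Cauchy--Schwarz in $(W^{1,2})^T$, its contribution to the last expectation is at most
\[
C\,\E\Big\lVert\sum_{j:\ t_j\in Q}\varsigma_jX_{j,T}\,\phi_{y_j}\Big\rVert_{(W^{1,2})^T}\le C\sqrt{sK_Q}.
\]
The $B$ cells together contribute at most $C\sqrt{sBK}$. Since $sB/K\le Cs/k\le Cu^4$, we conclude that $\E Z\le C_5uK$ for some $C_5\ge1$.

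A supremum of sums of independent $[0,1]$-valued variables is self-bounding. It therefore satisfies $\E e^{\vartheta Z}\le\exp\{(e^\vartheta-1)\E Z\}$ for $\vartheta\ge0$ \citep[Theorem 6.12]{blm}. Take $c_*=(2eC_5)^{-2}$ and $e^\vartheta=1/(2C_5u)$. Then
\[
\Prob(Z\ge K/2)\le(2eC_5u)^{K/2}\le u^{K/4}.
\]
The probability that $Z\ge K/2$ for some pair $(U,T)$ is thus at most
\[
\exp\Big\{B\log(pJ)+2sL-\frac{Bk\log(1/u)}{16\kappa p}\Big\},
\]
which is at most $e^{-ck}$ for large $C_*$.

\paragraph{Step 4: conclusion.}
Set $c_4=1/(8\kappa p)$. Assume that $Z<K/2$ for all $(U,T)$, and that a $2s$-sparse $f$ has $B$ cells that are $u$-deficient. After the normalization in Step 1, $f$ belongs to $\mathcal F$ for some $(U,T)$. So $|X_j^\top f(t_j)|>u$ for more than $K/2$ indices $j$. Summing over the $B$ cells,
\[
\sum_Q\norm f_{N,Q}^2\ge\frac{u^2K}{2NM}\ge\frac{c_4u^2B}J=c_4u^2\sum_Q\norm f_Q^2.
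\]
This contradicts the deficiency of these cells. \qed

\subsection{Proof of Theorem~\ref{t:minimax}(ii)}
It suffices to prove the bound for each term of $\psi$ separately. We use the following version of Fano's inequality, proved at the end. Let $\Omega(d,q)\subset\R^{dq}$ be the set of vectors made of $d$ blocks of length $q$, where each block is plus or minus a standard basis vector. Write $\MI$ for mutual information.

\begin{lemma}\label{l:fano}
Let $\theta$ be uniform on $\Omega(d,q)$ and let $V=\frac d2\log(2q)$. If $\MI(\theta;\mathrm{data})\le V/8$, then every estimator $v$ satisfies $\Prob(|v-\theta|^2>d/32)\ge1/8$.
\end{lemma}

In Steps 1 and 3 we take $d=s$ and $q=\lfloor I/s\rfloor$, and pad $\theta$ with zeros to length $I$. Then $V\ge sL/5$. Fix a smooth function $\varphi\not\equiv0$ on $\R$ that vanishes outside $[0,1]$. In each step $\beta^\star$ is drawn from a prior on $\Theta$, independently of the design and the errors. Revealing the $\zeta_n$ or the $\xi_{nm}$ to the estimator can only increase the information.

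\paragraph{Step 1: the selection term.}
Let $\beta_i^\star\equiv\rho\theta_i$ with $\rho^2=cL/N$, and reveal the $\xi_{nm}$. The responses reduce to $\rho X_n^\top\theta+\zeta_n$. The information is at most the average Kullback--Leibler divergence from the law with $\beta^\star=0$, which is at most $CN\rho^2s$. This is at most $V/8$ for small $c$. Apply Lemma~\ref{l:fano} to $v_i=\rho^{-1}\int\widehat\beta_i$. With probability at least $1/8$ we get $\norm{\widehat\beta-\beta^\star}^2\ge\rho^2s/32$, which is of order $sL/N$.

\paragraph{Step 2: the smoothing term.}
Let $J=\lceil(NM)^{1/(2\tau+1)}\rceil$, $d=sJ$, $q=1$ and $\rho=cJ^{-\tau}$. Put $\beta_i^\star(t)=\rho\sum_{j=1}^J\theta_{ij}\varphi(Jt-j+1)$ for $i\le s$, and $\beta^\star_i=0$ for $i>s$. Reveal the $\zeta_n$. For small $c$ we have $\beta^\star\in\Theta$, and the information is at most $CNM\rho^2s\le V/8$. Project $\widehat\beta$ onto the bumps and apply Lemma~\ref{l:fano}. With probability at least $1/8$ we get $\norm{\widehat\beta-\beta^\star}^2\ge\rho^2\norm\varphi^2s/32$, which is of order $s(NM)^{-2\tau/(2\tau+1)}$.

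\paragraph{Step 3: a signal in a short window.}
Let $\omega_0\ge4$ be a large constant. If $\omega\le\omega_0$, then $sh_0^{2\tau}=\omega h_0\le\omega_0sL/N$, and Step 1 suffices. So assume $\omega>\omega_0$. Since $h_0\le1$, we have $s\ge\omega>\omega_0$.

Let $c_5,c_6\le1$ be small constants, and put
\[
h=c_5h_0/\ell,\qquad\rho=c_6h^{\tau-1/2},\qquad D=\lceil L\rceil,\qquad
\eta=\begin{cases}0&\text{if }\omega\le L,\\ \rho D^{-\tau}/12&\text{if }\omega>L.\end{cases}
\]
Fix a smooth $\chi\ge0$ that vanishes outside $[-1,1]$ and whose integer translates sum to one. The functions $\chi_b(t)=\chi(Dt/h-b)$, $b=0,\dots,D$, then sum to one on $[0,h]$. With $g_{bi}$ iid uniform on $[-1,1]$ and independent of $\theta$, define
\begin{equation}\label{e:prior}
\beta_i^\star(t)=\varphi(t/h)\sum_{b=0}^D\chi_b(t)\big(\rho\theta_i+\eta|\theta_i|g_{bi}\big).
\end{equation}
The derivatives of $\beta_i^\star$ of orders $0,\dots,\tau$ vanish outside $[0,h]$ and are bounded by $C\rho h^{-\tau}$. So $\beta^\star\in\Theta$ for a small $c_6$ that does not depend on $c_5$.

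Put $\Lambda=\rho\sqrt h\,\norm\varphi$. The function $\beta^\star$ is within $\Lambda\sqrt s/12$ of $\rho\theta\varphi(\cdot/h)$. Let $v_i$ be the coefficient of the projection of $\widehat\beta_i$ onto $\rho\varphi(\cdot/h)$. Then
\[
\norm{\widehat\beta-\beta^\star}\ge\Lambda\big(|v-\theta|-\sqrt s/12\big).
\]
If $|v-\theta|^2>s/32$, then $|v-\theta|>\sqrt s/6$, and so $\norm{\widehat\beta-\beta^\star}^2\ge\Lambda^2s/144$. This is of order $s(h_0/\ell)^{2\tau}$. By Lemma~\ref{l:fano}, it remains to show that the information is at most $V/8$ for small $c_5$.

\paragraph{Step 4: the information when $\omega\le L$.}
Reveal the $\zeta_n$. Only observations with $t_{nm}\le h$ depend on $\theta$, and they carry independent Gaussian errors. We have $\E(X_n^\top\theta)^2\le\kappa s$ and $\rho^2s\le\omega=a$. The capacity bound for the Gaussian channel and Jensen's inequality give
\[
\MI\le\kappa NMh\cdot\tfrac12\log(1+C\rho^2s)\le CNMh\ell=Cc_5sL,
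\]
which is at most $V/8$ for small $c_5$.

\paragraph{Step 5: the information when $\omega>L$.}
Now $\ell=\log(e+L)$ and $D\le s$. Let $\mathcal N_b$ be the set of subjects with a time in $[0,h]$ at which $\chi_b\ne0$, and let $n_b=|\mathcal N_b|$. For $n\in\mathcal N_b$ define
\[
U_{nb}=\sum_iX_{ni}\big(\rho\theta_i+\eta|\theta_i|g_{bi}\big).
\]
By \eqref{e:prior}, the responses are functions of $U=(U_{nb})$, the times and the errors. Hence the information is at most $\MI(\theta;U\mid X,t)$.

Each $n_b$ is binomial with mean at most $2\kappa NMh/D\le2\kappa c_5s$. For small $c_5$, Chernoff's bound gives $\Prob(n_b>s/2)\le e^{-s}$. The entropy of $\theta$ is $2V$. So the configurations of times with $\max_bn_b>s/2$ contribute at most $2V(s+1)e^{-s}$ to the information. This is at most $V/16$ for large $\omega_0$.

Fix times with $\max_bn_b\le s/2$, and write $H$ for differential entropy. Since $\E U_{nb}^2\le4\kappa s\rho^2$,
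\[
H(U\mid X)\le\sum_bn_b\log(C\rho\sqrt s).
\]
Given $\theta$ and $X$, the vectors $U_b=(U_{nb})_{n\in\mathcal N_b}$ are independent. Each is a translate of $\eta\mathbf X_bg_b$. Here $\mathbf X_b$ is the $n_b\times s$ submatrix of predictors on the support of $\theta$, and $g_b$ is restricted to that support.

The inequality of \citet{zf} states that if $g$ has iid coordinates of entropy $H_0$ and $A$ is a matrix with $j$ linearly independent rows, then $H(Ag)\ge jH_0+\frac12\log\det(AA^\top)$. Therefore
\[
H(U_b\mid\theta,X)\ge n_b\log(2\eta)+\tfrac12\E\log\det(\mathbf X_b\mathbf X_b^\top).
\]
We have $\mathbf X_b\mathbf X_b^\top\succeq\kappa^{-1}\mathbf G\mathbf G^\top$ for a standard Gaussian $n_b\times s$ matrix $\mathbf G$. The determinant of $\mathbf G\mathbf G^\top$ is a product of $n_b$ chi-squared variables, each with at least $s/2+1$ degrees of freedom. If $\Xi$ is chi-squared with $j>2$ degrees of freedom, then $\E\log\Xi\ge-\log\E\,\Xi^{-1}=\log(j-2)$. As $s\ge4$, it follows that $\E\log\det(\mathbf X_b\mathbf X_b^\top)\ge n_b\log(s/(4\kappa))$.

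Subtracting the two entropy bounds, the information for these times is at most
\[
\sum_bn_b\log(C\rho/\eta)\le C\ell\sum_bn_b.
\]
At most two of the $\chi_b$ are nonzero at any point, so $\E\sum_bn_b\le2\kappa NMh$. Altogether $\MI\le Cc_5sL+V/16$, which is at most $V/8$ for small $c_5$. \qed

\subsubsection{Proof of Lemma~\ref{l:fano}}
Fix a vector $v$. Two points of $\Omega(d,q)$ within squared distance $d/32$ of $v$ are within squared distance $d/8$ of each other, so they differ in at most $d/16$ blocks. The proportion of such points in $\Omega(d,q)$ is therefore at most
\[
(2q)^{-d}\sum_{j\le d/16}\binom dj(2q)^j\le(16e)^{d/16}(2q)^{-15d/16}\le e^{-V},
\]
since $16e\le2^7$.

Let $\mathcal A$ be the event $|v-\theta|^2\le d/32$. If $\theta$ and the data were independent, $\mathcal A$ would have probability at most $e^{-V}$. The Donsker--Varadhan inequality, applied to $V\one_{\mathcal A}$, gives
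\[
V\,\Prob(\mathcal A)\le\MI+\log(2-e^{-V}).
\]
The function $\log(2-e^{-V})$ is concave, vanishes at $0$, and is below $3V/4$ at $V=\frac12\log2$. It thus stays below $3V/4$ for all $V\ge\frac12\log2$. Hence $\Prob(\mathcal A)\le1/8+3/4=7/8$. \qed

\end{document}
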